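\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\mes}{\operatorname{mes}}\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\LL}{\mathcal L}\newcommand{\JJ}{\mathcal J}\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=$(\mathrm{\alph*})$}
\numberwithin{equation}{section}
\title{Anderson localization for 1-d Schr\"odinger operators with degenerate quasi-periodic weights and arbitrary bounded potentials}
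\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
We consider the operators
\[
[H\psi]_n=\frac{-\psi_{n+1}-\psi_{n-1}+V_n\psi_n}{w(y+n\alpha)},\qquad n\in\Z,
\]
where $w\ge0$ is analytic and may vanish, and $V$ is an arbitrary bounded real sequence. If $w$ is a trigonometric polynomial of degree $d$, we prove Anderson localization on $|E|>1/|\widehat w(d)|$ for all $y$ outside a set of Hausdorff dimension zero and almost every $\alpha$. The threshold involves neither $V$ nor a Diophantine constant, and it is optimal for $w=\sin^2(2\pi\cdot)$. For a general nonconstant analytic weight we obtain the threshold $C_w(1+\|V\|_\infty)$. If $V$ is analytic and quasi-periodic, with any frequencies, every $y$ with $w(y)>0$ is allowed. We also remove the Diophantine condition on the potential frequency from the high-energy theorem of Dong, Liu, You and Yuan. The same proof shows that the supercritical almost Mathieu operator remains localized, for almost every frequency and phase, after any fixed bounded potential is added.
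\end{abstract}

\section{Introduction}
In one dimension, independent random potentials with regular distributions produce localization on top of any bounded deterministic background \cite{DKS83}. The theory of analytic quasi-periodic potentials is of a different nature. Its localization theorems, from \cite{Jit99,BG00} to the recent \cite{CSZ26}, use the fact that a translation of the lattice is a translation of the phase. Backgrounds have been treated when they are periodic \cite{DFG22}, decaying \cite{DLYZ22}, or of low complexity \cite{BK19}. For arbitrary finite-valued backgrounds, Powell \cite{Pow22} proved positivity of the Lyapunov exponent at large coupling. We know of no localization theorem in this setting for an arbitrary background.

We prove such a theorem for the weighted operator
\begin{equation}\label{H}
[H\psi]_n=w(y+n\alpha)^{-1}\bigl(-\psi_{n+1}-\psi_{n-1}+V_n\psi_n\bigr).
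\end{equation}
Throughout, $y,\alpha\in\T=\R/\Z$, the sequence $V$ is real and bounded, and $w\not\equiv0$ is nonnegative and real analytic on $\T$. We call $y$ \emph{admissible} if $w(y)>0$. For such $y$ and almost every $\alpha$, all the weights $w_n=w(y+n\alpha)$ are positive, and $H$ is self-adjoint in the space $\ell^2_w$ with norm $(\sum w_n|\psi_n|^2)^{1/2}$.

The operator \eqref{H} describes the vibrations of a chain with masses $w_n$. Dong, Liu, You and Yuan \cite{DLYY26} studied it for $V_n=\lambda v(x+n\rho)$, with $v$ analytic on $\T$ and $\rho$ Diophantine. Their main theorem gives localization on $|E|\ge E_*(v,w,c_0,A)$, at each admissible phase, for almost every $\alpha$ such that $(\rho,\alpha)$ is Diophantine with constants $c_0,A$. That theorem is our starting point.

We use the following terms.
\begin{itemize}
\item $H$ is \emph{localized on $\mathcal E\subset\R$ with rate $\Gamma(E)>0$} if its spectral type on $\mathcal E$ is pure point and each eigenvector with eigenvalue $E\in\mathcal E$ satisfies
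\[
\limsup_{|n|\to\infty}|n|^{-1}\log|\psi_n|\le-\Gamma(E).
\]
\item A statement holds \emph{for typical $(y,\alpha)$} if there is a set $Y\subset\T$ of Hausdorff dimension zero such that, for each $y\notin Y$, it holds for almost every $\alpha\in\T$. The exceptional sets may depend on $V$.
\item $V$ is \emph{analytic quasi-periodic} if $V_n=v(x+n\rho)$, where $v$ is real analytic on some $\T^b$ and $x,\rho\in\T^b$. No condition is imposed on $\rho$.
\end{itemize}

\begin{theorem}[Localization above the Herman threshold]\label{main}
Let $w\ge0$ be a trigonometric polynomial of degree $d\ge1$, and let $V$ be any bounded real sequence. For typical $(y,\alpha)$, the operator $H$ is localized on
\[
\{|E|>1/|\widehat w(d)|\}\quad\text{with rate}\quad\log|E\,\widehat w(d)|.
\]
If $V$ is analytic quasi-periodic, this holds for every admissible $y$ and almost every $\alpha$.
\end{theorem}

For the model weight $w(y)=\sin^2(2\pi y)$ of \cite{DLYY26}, the threshold is $4$. It cannot be lowered, even for constant potentials; see Remark~\ref{sharp}.

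\begin{theorem}[General analytic weights]\label{mainan}
Let $w$ be nonconstant. There is a constant $C_w$ with the following properties.
\begin{enumerate}
\item For any bounded real $V$ and typical $(y,\alpha)$, the operator $H$ is localized on $\{|E|>C_w(1+\|V\|_\infty)\}$ with rate $\log(|E|/C_w)$. If $V$ is analytic quasi-periodic, this holds for every admissible $y$ and almost every $\alpha$.
\item Let $V_n=\lambda v(x+n\rho)$, with $v$ real analytic on $\T$, and let $c_0,A>0$. There is $E_*=E_*(v,w,c_0,A)>C_w$ such that, for all $\lambda\in\R$, all $x,\rho\in\T$, every admissible $y$, and almost every $\alpha$ satisfying
\begin{equation}\label{dc}
\|k\alpha+l\rho\|_\T\ge c_0\max(|k|,|l|)^{-A}\qquad(k,l\in\Z,\ k\ne0),
\end{equation}
the operator $H$ is localized on $\{|E|\ge E_*\}$ with rate $\log(|E|/C_w)$.
\end{enumerate}
\end{theorem}

Part (b) contains \cite[Theorem~1.1]{DLYY26}. Since $k=0$ is omitted in \eqref{dc}, the frequency $\rho$ may be rational or Liouville: for any $\rho$ and $A>2$, almost every $\alpha$ satisfies \eqref{dc} with some $c_0$.

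Theorems~\ref{main} and~\ref{mainan}(a) follow from one criterion. We state it with $V_n$ in \eqref{H} replaced by $V_n+f(y+n\alpha)$, where $f$ is real analytic, and we allow $w$ to be constant. Put
\begin{equation}\label{transfer}
q_n=V_n+f(y+n\alpha)-Ew(y+n\alpha),\quad
A_n=\begin{pmatrix}q_n&-1\\1&0\end{pmatrix},\quad M_{(a,b]}=A_b\cdots A_{a+1},
\end{equation}
and define the lower Lyapunov exponent
\[
\gamma(\alpha,E)=\liminf_{\ell\to\infty}\ \inf_{a\in\Z}\frac1\ell\int_\T\log\|M_{(a,a+\ell]}\|\,dy.
\]
Call $E\in\R$ \emph{dominated} if, for some $h_0>0$, the functions $f,w$ are holomorphic near $|\im z|\le h_0$ and
\begin{equation}\label{dom}
\inf_{n\in\Z,\ s\in\T}|V_n+f(s+ih_0)-Ew(s+ih_0)|>3.
\end{equation}
This is automatic when $f-Ew$ is a nonconstant trigonometric polynomial.

\begin{theorem}[Positivity implies localization]\label{crit}
For any bounded real $V$ and typical $(y,\alpha)$, the operator is localized, with rate $\gamma(\alpha,E)$, on the set of dominated $E$ with $\gamma(\alpha,E)>0$. If $V$ is analytic quasi-periodic, this holds for every admissible $y$ and almost every $\alpha$.
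\end{theorem}

\begin{corollary}[Unweighted operators]\label{unw}
Let $V$ be bounded and real, and let $f$ be nonconstant and real analytic. For typical $(y,\alpha)$, the operator
\[
\psi\mapsto-\psi_{n+1}-\psi_{n-1}+\bigl(V_n+\lambda f(y+n\alpha)\bigr)\psi_n
\]
is localized on its whole spectrum if $|\lambda|>C_f(1+\|V\|_\infty)$. If $f$ is a trigonometric polynomial of degree $d$, it suffices that $|\lambda\widehat f(d)|>1$. In particular, $|\lambda|>1$ suffices for $f=2\cos(2\pi\cdot)$.
\end{corollary}

Two questions are left open. For arbitrary $V$, we do not know whether every admissible phase is allowed. For weights that are not trigonometric polynomials, we do not know whether the threshold can be chosen independently of $V$.

The proof has three main ingredients.

\paragraph{Equidistribution without stationarity.}
Distinct blocks of the chain carry unrelated potentials, but their phases are pairwise independent on $\T^2$. A covering argument of Dudley \cite{Dud78} turns this into a law of large numbers that is uniform in the energy and the phase.

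\paragraph{Descent from a hyperbolic line.}
Complex phases are a classical source of lower bounds on Lyapunov exponents \cite{Her83,SS91,DK14}, and they underlie the global theory \cite{Avi15}. Here they yield large deviations. On the line \eqref{dom}, adjacent transfer matrices cannot cancel. Cartan's estimate moves this property down by $c/\log\log L$ at scale $L$, at the price of raising the scale to a fixed power. The successive steps form a harmonic series, so they reach the real axis.

\paragraph{Exclusion of resonances.}
Slopes of finite-volume eigenvalues are a known tool against resonances; see \cite{GS11}. For arbitrary $V$ we control these slopes only near the origin. This is enough, because the direction $(1,-1/n)$ in the $(y,\alpha)$-plane moves a central eigenvalue while nearly freezing the chain near the site $n$. For quasi-periodic $V$ at a fixed phase, we follow the elimination scheme of \cite{BG00}. We replace the Kakeya-type estimate and the Diophantine count of \cite{DLYY26} by a second use of large deviations, at a scale below $\log|n|$.

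Section~2 collects deterministic facts. Section~3 proves the large deviation theorems, and Section~4 deduces the results above. Section~5 treats the Frenkel--Kontorova chain.

\section{Preliminaries}
\subsection{Notations and conventions}
\begin{itemize}
\item Intervals of sites are intervals in $\Z$, and a \emph{dyadic} number is a power of $2$. For $2\times2$ matrices, $\|\cdot\|$ is the Hilbert--Schmidt norm. Unless stated otherwise, $C,c>0$ may depend on $V,f,w$ and on a compact energy interval $\JJ$.
\item We fix $h_1>0$ such that $f,w$ are holomorphic near $|\im z|\le h_1$. We write $\langle F\rangle_h=\int_\T F(s+ih)\,ds$ and
\[
u_I(y)=\log\|M_I(y)\|\ge0,\qquad\LL_I(h)=\langle u_I\rangle_h.
\]
Since $u_I$ is subharmonic and $u_I(\bar y)=u_I(y)$, the function $\LL_I$ is convex and even. Hence $\LL_I(h)\ge\LL_I(0)$, and $\LL_I$ is $C|I|$-Lipschitz on $[-h_1,h_1]$.
\item The \emph{box} $(k,L)$ is the interval $(k-L,k+L]$. Its \emph{defect} is
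\[
\delta(k,L)=u^-+u^+-u_{(k-L,k+L]}\ge0,
\]
where $u^-=u^-(k,L)=u_{(k-L,k]}$ and $u^+=u^+(k,L)=u_{(k,k+L]}$. If an interval $I$ of dyadic length is cut into blocks $K$ of dyadic length $\ell$, then
\begin{equation}\label{tele}
\sum_Ku_K-u_I=\sum\delta(k',L').
\end{equation}
The last sum is over the boxes with $L'\ge\ell$ obtained from $I$ by repeated bisection, including $I$ itself. These boxes have distinct centers.
\item Given a constant $g>0$, a box is \emph{$\theta$-good} if
\[
\delta(k,L)\le\theta gL,\qquad u^\pm(k,L)\ge(1-\theta)gL.
\]
We let $p(k,L;h)$ be the measure of the $s\in\T$ for which $(k,L)$ is not $\frac1{100}$-good at $y=s+ih$. It is lower semicontinuous in $(h,\alpha,E)$. Goodness is \emph{stable}: if the $q_n$ are bounded, $L$ is large, and each $q_n$ changes by at most $e^{-L^{3/2}}$, then a $\theta$-good box remains $(\theta+\frac1{100})$-good.
\item $T_I=T_I(E)$ is the restriction to $I$ of $\psi\mapsto-\psi_{n+1}-\psi_{n-1}+q_n\psi_n$, and $P_I=\det T_I$. Up to sign, the entries of $M_I$ are the four numbers $P_{I'}$, where $I'$ is $I$ with at most one site removed at each end. For a solution of $T_\Z\psi=0$ we put $\Psi_n=(\psi_{n+1},\psi_n)^{\mathsf T}$, so that $\Psi_b=M_{(a,b]}\Psi_a$. At real parameters it suffices to consider real solutions.
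\end{itemize}

We use Cartan's estimate in the following form \cite[Lecture~11]{Lev96}. If $u$ is subharmonic and $u\le u(z_0)+M$ on $|z-z_0|<8r$, then on each horizontal segment in $|z-z_0|\le2r$,
\begin{equation}\label{cartan}
\mes\{u<u(z_0)-t\}\le Cre^{-ct/M},
\end{equation}
with absolute constants. Applying this along a chain of discs shows that a nonnegative $1$-periodic superharmonic function $\Phi$ on $|\im z|<3h_1$ satisfies
\begin{equation}\label{L2}
\|\Phi(\cdot+ih)\|_{L^2(\T)}\le C(h_1)\inf_\T\Phi\qquad(|h|\le h_1).
\end{equation}

Semi-algebraic subsets of tori are defined through the cosines and sines of the angles. We need the following standard facts, valid in a fixed number of variables \cite{BPR06}, \cite[Chapter~9]{Bou05}. A set of degree $B$ has at most $B^C$ components, and its projections have degree at most $B^C$. Any $k$ such sets generate at most $(kB)^C$ atoms. In the plane, such a set has a cylindrical decomposition into $B^C$ cells, bounded by graphs of $C^1$ semi-algebraic functions of degree $B^C$. Derivatives of semi-algebraic functions, and ordered eigenvalues of symmetric matrices depending semi-algebraically on the parameters, are semi-algebraic with polynomial degree bounds. The eigenvalues that occur below are simple, hence also analytic.

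\subsection{Products of transfer matrices}
Part (a) of the next lemma is a one-step form of the avalanche principle \cite{GS01}.

\begin{lemma}\label{junction}
There is an absolute constant $t_0\ge2$ such that the following hold, also for complex $q_n$.
\begin{enumerate}
\item Let $t\ge t_0$, and suppose that $\delta(k',L)\le t$ and $u^\pm(k',L)\ge2t$ for $k'=k,k\pm L$. Then $\delta(k,2L)\le\delta(k,L)+1$ and $u^\pm(k,2L)\ge3t$.
\item Let $\theta\le\frac14$, $\theta gL\ge t_0$ and $L'=2^jL$. If $(k',L)$ is $\theta$-good whenever $|k'-k|\le L'-L$, then $\delta(k,L')\le\theta gL+j$, and $(k,L')$ is $3\theta$-good.
\item If $|q_n|\ge3$ on $I$, then $u_I\ge\sum_{n\in I}\log(|q_n|-1)$, and every box in $I$ has defect at most $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The bound on $u^\pm(k,2L)$ follows from the definition of the defect. Let $M_1,\dots,M_4$ be the transfer matrices of the four quarters of $(k,2L)$, from left to right. For $M\in SL_2(\C)$, the singular value decomposition gives unit vectors $\xi_M,\eta_M$ with $M/\|M\|=\xi_M\eta_M^*+O(\|M\|^{-2})$. Therefore
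\[
e^{-\delta(k,L)}=|\eta_{M_3}^*\xi_{M_2}|+O(e^{-4t}),\qquad
e^{-\delta(k,2L)}=|\eta_{M_4M_3}^*\xi_{M_2M_1}|+O(e^{-6t}).
\]
The component of $\xi_{M_2M_1}$ orthogonal to $\xi_{M_2}$ has length at most
\[
\frac{C\|M_1\|}{\|M_2\|\,\|M_2M_1\|}=Ce^{\delta(k-L,L)}\|M_2\|^{-2}\le Ce^{-3t}.
\]
Taking adjoints gives the same bound for $\eta_{M_4M_3}$ and $\eta_{M_3}$. Thus $e^{-\delta(k,2L)}=e^{-\delta(k,L)}+O(e^{-3t})$. Since $e^{-\delta(k,L)}\ge e^{-t}$, the claim follows.

(b) Iterate (a) with $t=\theta gL+i$ at scale $2^iL$. This bounds the defects, and then \eqref{tele} gives $u^\pm(k,L')\ge(1-2\theta)gL'-L'/L$.

(c) By induction, adjoining a site $n$ at either end of an interval multiplies $|P|$ by at least $|q_n|-1\ge2$. Hence $|P_J|\le\|M_J\|\le\frac54|P_J|$ for $J\subset I$. For adjacent $J,J'$, expanding the determinant gives $|P_{J\cup J'}|\ge\frac34|P_JP_{J'}|$. So defects are at most $\log(25/12)<1$.
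\end{proof}

\begin{lemma}\label{solutions}
Let the $q_n$ be real and bounded, and let $\psi\ne0$ solve $T_\Z\psi=0$. Then:
\begin{enumerate}
\item $\|\Psi_k\|\le e^{\delta(k,L)}\bigl(e^{-u^-}\|\Psi_{k-L}\|+e^{-u^+}\|\Psi_{k+L}\|\bigr)$;
\item $\|M_{(a,b]}\|\le C(b-a)\bigl(\max_{[a,b]}\|\Psi_n\|/\min_{[a,b]}\|\Psi_n\|\bigr)^2$;
\item for $L\ge2$, $e^{\delta(k,L)}\le C(1+\max_{I'}\|T_{I'}^{-1}\|)$, where $I'$ is the box $(k,L)$ with at most one site removed at each end.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $M_\pm$ be the matrices of the two halves, and let $e=\Psi_k/\|\Psi_k\|$. Inserting the projections onto $e$ and $e^\perp$ gives
\[
\|M_+M_-\|\le\|M_+e\|\,\|M_-\|+\|M_+\|\,\|M_-^{\mathsf T}e^\perp\|.
\]
Since $\det M_-=1$, we have $\|M_-^{\mathsf T}e^\perp\|=\|M_-^{-1}e\|$.

(b) Put $r_n=\|\Psi_n\|$. In the frames $(\Psi_n,\Psi_n^\perp)/r_n$, the matrix $A_n$ is triangular, with diagonal $(r_n/r_{n-1})^{\pm1}$ and a bounded corner entry $a_n$. The product has diagonal $(r_b/r_a)^{\pm1}$ and corner entry $\sum_na_nr_ar_b/(r_nr_{n-1})$.

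(c) Up to sign, an entry of $M_-$ times an entry of $M_+$ equals $P_{[a,i]}P_{[j,b]}$, where $[a,b]=I'$, $i\in\{k-1,k\}$ and $j\in\{k+1,k+2\}$. If $(i,j)\ne(k,k+1)$, Cramer's rule bounds this product by $|P_{I'}|\,\|T_{I'}^{-1}\|$. The remaining product equals $P_{I'}+P_{[a,k-1]}P_{[k+2,b]}$. Finally, $|P_{I'}|\le\|M_+M_-\|$.
\end{proof}

\subsection{The degenerate weight}
An approximate solution cannot concentrate on the sites where the weight is small. A more delicate statement of this kind appears in \cite{JLS26}. Write $W$ for multiplication by $w_n$, and $H_I$ for the restriction of $H$ to $I$.

\begin{lemma}\label{weight}
Let $\alpha$ be irrational and $y$ real, and let $E$ range over a compact subset of $\R$. There are $n_0$ and $C_\alpha$ such that, for every interval $I$ with $n_0\le|I|\le\infty$, every $\phi$ on $I$, and every $n\in I$,
\begin{equation}\label{local}
|\phi_n|\le C_\alpha\sum_{k\in I,\ |k-n|\le n_0}\bigl(w_k^{1/2}|\phi_k|+|(T_I\phi)_k|\bigr).
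\end{equation}
If $I$ is finite and its weights are positive, then
\begin{equation}\label{resolvent}
\|T_I(E)^{-1}\|\le C_\alpha\bigl(1+\dist(E,\Spec H_I)^{-1}\bigr).
\end{equation}
The same constants work for all $f$ and $w\ge0$ uniformly close to the given ones.
\end{lemma}
\begin{proof}
An orbit meets each of the finitely many zeros of $w$ at most once. By compactness in $y$, there are $n_0$ and $c_\alpha>0$ such that any $n_0$ consecutive sites include two neighbors of weight at least $c_\alpha$. Solving the three-term recurrence from these two sites gives \eqref{local}.

Consequently $\|\phi\|\le C_\alpha(\|W^{1/2}\phi\|+\|T_I\phi\|)$. For the symmetric matrix $G=T_I^{-1}$, this gives
\[
\|G\|\le C_\alpha(1+\|W^{1/2}G\|),\qquad\|GW^{1/2}\|\le C_\alpha(1+\|W^{1/2}GW^{1/2}\|).
\]
The last norm equals $\dist(E,\Spec H_I)^{-1}$.
\end{proof}

Suppose that $\alpha$ is irrational and all $w_n>0$. Then $W^{1/2}HW^{-1/2}$ is a Jacobi matrix, and $\sum\sqrt{w_nw_{n+1}}$ diverges at both ends. By Carleman's criterion \cite[Section~2.6]{Tes00}, $H$ is essentially self-adjoint on finitely supported sequences, and its closure has the maximal domain. Its spectral measures are carried by the energies with a nonzero solution for which $w_n^{1/2}\psi_n$ is polynomially bounded. See \cite{Ber68}, or \cite[Theorem~2.2]{DLYY26}, whose proof does not use the form of the diagonal. By \eqref{local}, such a solution $\psi$ is itself polynomially bounded. Thus, to prove localization on a Borel set, it suffices to prove the stated decay for every polynomially bounded solution with energy in that set.

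\section{A large deviation theorem for the transfer matrices}
\subsection{Preparations}
\begin{lemma}[Uniform equidistribution]\label{equi}
There is an integer $C_1\ge2$ such that the following holds for all large $\ell$. Let $I$ be an interval consisting of $N\ge\ell^{C_1}$ blocks $K$ of length $\ell$. For $\alpha$ outside a set $\Omega(I,\ell)$ of measure at most $1/\ell$,
\begin{equation}\label{lln}
\Bigl|\sum_K\bigl(u_K(y)-\LL_K(\im y)\bigr)\Bigr|\le N
\qquad\text{for all }|\im y|\le h_1,\ E\in\JJ.
\end{equation}
If $V$ is analytic quasi-periodic, then $\Omega(I,\ell)$ can be chosen to depend only on $\ell$ and $N$.
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to indicator functions.}
Write the blocks as $K_j=(k_j,k_j+\ell]$. Regard $u_{K_j}$ as a function of $z=\operatorname{Re}y+k_j\alpha\in\T$ and of a parameter $\xi$. This parameter consists of $e^{2\pi\im y}$, the energy, and the frequency used inside the block, which we allow to vary independently of $\alpha$. In the quasi-periodic case we also include $x$ in $\xi$. Translating $I$ then only changes $\xi$ and $\operatorname{Re}y$, which will give the last assertion.

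Truncating the Fourier series at order $\ell^2$ changes $u_{K_j}$ by $o(1)$. Taking superlevel sets, we see that $u_{K_j}$ is within $\frac15$ of a sum $\frac1{10}\sum_{i\le C\ell}\mathbf1_{S_{j,i}}(\xi,z)$, where each $S_{j,i}$ is semi-algebraic of degree at most $\ell^C$. Put $\eps=\ell^{-2}$. It suffices to show, for any sets $S_j$ of degree at most $\ell^C$, that
\begin{equation}\label{onesided}
\sup_{\xi,s}\frac1N\sum_j\bigl(\mathbf1_{S_j(\xi)}(s+k_j\alpha)-\mes S_j(\xi)\bigr)\le4\eps
\end{equation}
for $\alpha$ outside a set of measure $\ell^{-3}$. Indeed, we can then apply this to each family $(S_{j,i})_j$ and to its complements.

\emph{Step 2: a net whose size is independent of $N$.}
Divide $\T$ into $Q=\ell^{C}$ equal arcs. Let $X_j(\xi)$ be the union of the arcs that meet $S_j(\xi)$ and of their neighbors. By the component bound, we can choose $Q$ so that $\mes X_j(\xi)\le\mes S_j(\xi)+\eps$.

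Among the words $(X_j(\xi))_{j\le N}$, choose a maximal family in which any two words differ in at least $\eps N$ positions. Let $P$ be its size. With positive probability, $k=\lceil2\eps^{-1}\log(2P)\rceil$ random positions distinguish all these words. The letters in $k$ given positions are determined by the membership of $\xi$ in $kQ$ semi-algebraic sets of degree $\ell^C$. Hence $P\le(\ell\log(2P))^C$, and so $P\le\ell^{C}$ with a larger constant.

\emph{Step 3: the second moment.}
Suppose that \eqref{onesided} fails at $(\xi,s_0)$. Take a word $(X_j)$ of the family that differs from $(X_j(\xi))$ in fewer than $\eps N$ positions. Then
\[
\frac1N\sum_j\bigl(\mathbf1_{X_j}(s+k_j\alpha)-\mes X_j\bigr)>\eps
\qquad\text{whenever }|s-s_0|<1/Q.
\]
For uniform $(s,\alpha)\in\T^2$, the variables $s+k_j\alpha$ are uniform and pairwise independent. By Chebyshev's inequality, the last display has probability at most $\eps^{-2}N^{-1}$ for each word. The exceptional $\alpha$ therefore have measure at most $PQ\eps^{-2}N^{-1}$. This is less than $\ell^{-3}$ if $C_1$ is large.
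\end{proof}

For the next two lemmas, cut the box $I=(k-L,k+L]$ into blocks $K$ of length $\ell$, where $\ell\le L$ are dyadic. Put
\[
G(h)=\frac1L\Bigl(\sum_K\LL_K(h)-\LL_I(h)\Bigr)\ge0.
\]

\begin{lemma}[From small mean defect to large deviations]\label{step}
Suppose that each $\LL_K$ is $\varkappa\ell$-Lipschitz on $[-h_1,h_1]$ and satisfies $\LL_K(0)\ge g\ell$. Suppose also that, on each half of $I$,
\begin{equation}\label{upper}
\sum_K\bigl(u_K(y)-\LL_K(\im y)\bigr)\le L/\ell\qquad(|\im y|\le h_1).
\end{equation}
There are $c_1,r_0>0$, depending only on $g$ and $\varkappa$, with the following property. If $\ell^{-1/2}\le r\le r_0$, $|h'|+8r\le h_1$ and $G(h')\le r^2$, then
\[
p(k,L;h)\le e^{-c_1/r}\qquad\text{for }|h-h'|\le r.
\]
\end{lemma}
\begin{proof}
Put $\varphi(y)=\sum_K\LL_K(\im y)+2L/\ell-u_I(y)$. By \eqref{upper} and subadditivity,
\[
0\le\delta(k,L)\le\varphi,\qquad u^\pm\ge u_I-u^\mp\ge gL-\varphi.
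\]
So the box is $\frac1{100}$-good wherever $\varphi\le gL/100$.

We have $\langle\varphi\rangle_{h'}\le3r^2L$. Hence each arc of length $r$ at height $h'$ contains a point $z_0$ with $\varphi(z_0)\le3rL$. On $|z-z_0|<8r$ we then have $u_I\le u_I(z_0)+(3+8\varkappa)rL$. If $r_0$ is small, any point of this disc with $\varphi>gL/100$ satisfies $u_I<u_I(z_0)-gL/200$. Apply \eqref{cartan} to the translate of the arc to height $h$, and sum over $O(1/r)$ arcs. This gives $p\le Ce^{-c/r}$, and the constant $C$ is absorbed by decreasing $r_0$.
\end{proof}

\begin{lemma}[From large deviations to small mean defect]\label{deficit}
For large $\ell$ and $|h|\le h_1$,
\begin{equation}\label{G}
G(h)\le C\ell^{-1/2}+C\sum_{\substack{\sqrt\ell\le L'<L\\ L'\text{ dyadic}}}\frac{L'}L
\sum_{\substack{k'\in k+L'\Z\\|k'-k|<L}}p(k',L';h).
\end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{junction}(a) and the trivial bound $\delta(n,2L')\le CL'$ give
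\[
\langle\delta(n,2L')\rangle_h\le\langle\delta(n,L')\rangle_h+1+CL'\sum_{k'=n,\,n\pm L'}p(k',L';h).
\]
For each box $(n,L'')$ in \eqref{tele}, iterate this from the first dyadic $L'\ge\sqrt\ell$ up to $L''$. The terms that do not involve $p$ add up to at most $C\sqrt\ell+\log_2L''$. There are $L/L''$ boxes at scale $L''\ge\ell$, so together these terms contribute $CL\ell^{-1/2}$. Each pair $(k',L')$ occurs at most three times, because the centers $n$ are distinct.
\end{proof}

\subsection{Descent to the real axis}
Let $0<h_0<h_1$, and suppose that \eqref{dom} holds for all $E\in\JJ$. Fix $0<g\le\log2$ and $\ell_0\ge1$. Let $\Sigma$ be the closed set of all $(\alpha,E)\in\T\times\JJ$ such that
\begin{equation}\label{pos}
\LL_I(0)\ge g|I|\qquad\text{for every interval $I$ with }|I|\ge\ell_0.
\end{equation}

\begin{proposition}[Large deviations]\label{ldt}
There is $c_2\in(0,1]$ such that, for almost every $\alpha$, all dyadic $L\ge L(\alpha)$, and all $E$ with $(\alpha,E)\in\Sigma$,
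\begin{equation}\label{weak}
p(0,L;0)\le e^{-c_2(\log L)^2}.
\end{equation}
If $V$ is analytic quasi-periodic, then moreover
\begin{equation}\label{strong}
\sup_{k\in\Z}p(k,L;0)\le e^{-L^{c_2}}.
\end{equation}
\end{proposition}
\begin{proof}
At scale $L$, let $\ell$ be the largest dyadic number with $\ell^{C_1+1}\le L$. Put $\beta=1/(4C_1+4)$, so that $\sqrt\ell\ge L^\beta$ for large $L$.

For $0\le h\le h_0$, say that $\alpha$ \emph{fails at} $(k,L,h)$ if $p(k,L;h')>(\log L)^{-6}$ for some $h'\in[h,h_0]$ and some $E$ with $(\alpha,E)\in\Sigma$. These $\alpha$ form a $\sigma$-compact set. Let $F(L,h)$ be the supremum over $k$ of its measure. By Lemma~\ref{junction}(c), $F(L,h_0)=0$ for large $L$. Put
\[
F^*(L,h)=\max_{L^\beta\le L'<L}F(L',\min(h,h_0)).
\]

\emph{Step 1: one step down.}
Fix a box $(k,L)$ and $h\in[0,h_0]$. In \eqref{G}, bound $p(k',L';h')$ by $(\log L')^{-6}$ plus the indicator of failure at $(k',L',h)$. The first terms contribute $O((\log L)^{-5})$. The sum of the indicator terms has integral at most $CF^*(L,h)\log L$ in $\alpha$. By Markov's inequality and Lemma~\ref{equi}, outside a set of $\alpha$ of measure at most
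\begin{equation}\label{exc}
L^{-\beta}+(\log L)^6F^*(L,h),
\end{equation}
we have \eqref{upper} and $\sup_{[h,h_0]}G\le(\log L)^{-4}$, for all $E$ with $(\alpha,E)\in\Sigma$.

Apply Lemma~\ref{step} with $r(L)=c_1/(6\log\log L)$. It gives $p\le(\log L)^{-6}$ at all heights in $[h-r(L),h_0]$. Therefore, for large $L$,
\begin{equation}\label{rec}
F(L,h)\le L^{-\beta}+(\log L)^6F^*(L,h+r(L)).
\end{equation}

\emph{Step 2: iteration.}
Start at $(L,0)$ and iterate \eqref{rec}, choosing a maximizing scale each time, until the height reaches $h_0$. This gives scales $L=L_0>L_1>\cdots$ with $L_{i+1}\ge L_i^\beta$. Put $s_i=\log\log L_i$ and $B=\log(1/\beta)$. Then $s_{i+1}\ge s_i-B$. As long as $s_i\ge2B$, it follows that
\[
\log s_{i+1}\ge\log s_i-\frac{2B}{s_i}=\log s_i-\frac{12B}{c_1}\,r(L_i).
\]
The steps $r(L_i)$ add up to at most $h_0+1$. By induction, for large $L$,
\[
s_i\ge\sigma s_0,\qquad\sigma=\exp\bigl(-12B(h_0+1)/c_1\bigr).
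\]
In particular, all the scales remain large enough for \eqref{rec}. Since $r(L_i)\ge r(L)$, there are at most $Cs_0$ steps. Hence
\begin{equation}\label{F}
F(L,0)\le\sum_i(\log L)^{6i}L_i^{-\beta}\le\exp\bigl(C(\log\log L)^2-\beta(\log L)^\sigma\bigr).
\end{equation}

By \eqref{F}, the quantity \eqref{exc} with $h=0$ is summable over dyadic $L$. By Borel--Cantelli, for almost every $\alpha$ and all large $L$, the box $(0,L)$ satisfies \eqref{upper} and $G(0)\le(\log L)^{-4}$. Lemma~\ref{step} with $r=(\log L)^{-2}$ gives \eqref{weak}.

\emph{Step 3: quasi-periodic potentials.}
In this case Lemma~\ref{equi} and Borel--Cantelli show that, for almost every $\alpha$, \eqref{upper} holds for all boxes of all large dyadic sizes. Fix such an $\alpha$. Repeat Steps~1 and~2 with Lebesgue measure replaced by the point mass at $\alpha$. The term $L^{-\beta}$ is now absent from \eqref{rec}, so \eqref{exc} vanishes at $h=0$ for large $L$. Thus the bound \eqref{weak} holds for every center $k$. Then \eqref{G} gives $G(0)\le CL^{-\beta}$ for every large box. Lemma~\ref{step} with $r=L^{-\beta/3}$ proves \eqref{strong}.
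\end{proof}

\subsection{Uniformity in the coupling}
The energies in Theorem~\ref{mainan}(b) need not be dominated, so we argue by induction on the scale instead. The normalization and the relative approximation of $v$ below are adapted from \cite[Section~3]{DLYY26}.

\begin{proposition}\label{ldtdc}
Let $f=0$, let $w$ be nonconstant, and let $V_n=\lambda v(x+n\rho)$ with $v$ real analytic on $\T$. There are $E_*,L_*,c_2$, depending only on $v,w,c_0,A$, such that the following holds under \eqref{dc} for $|E|\ge E_*$. Every interval satisfies $\LL_I(0)\ge|I|\log(|E|/C_w)$, and \eqref{strong} holds with $g=\log2$ for all dyadic $L\ge L_*$.
\end{proposition}
\begin{proof}
In this proof, constants are independent of $\lambda,E,x,\rho,\alpha$. Decrease $h_1$ so that $w$ is holomorphic near $|\im z|\le3h_1$. Put $D_n=C_0(|E|+|V_n|)$, where $C_0=C_0(w)\ge1$ is chosen so that $\|A_n\|\le D_n$ on this strip. Then
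\[
\Phi_I=\sum_{n\in I}\log D_n-u_I
\]
is nonnegative and superharmonic, and it increases with $I$. If $I$ is a box, its defect is at most $\Phi_I$. The \L{}ojasiewicz inequality for $w$ \cite[Lemma~7.3]{Bou05} gives
\begin{equation}\label{loj}
\mes\{y\in\T:|q_n|<\eta D_n\}\le C\eta^c,\qquad\text{and hence}\quad\langle\Phi_{\{n\}}\rangle_0\le C.
\end{equation}
We shall prove, for all dyadic $L$ and all $k$, that
\begin{equation}\label{ind}
\langle\delta(k,L)\rangle_0\le2+2\log_2L.
\end{equation}
If \eqref{ind} holds up to scale $L$, then \eqref{tele} and \eqref{loj} give
\begin{equation}\label{Phi}
\langle\Phi_I\rangle_0\le C(w)|I|\qquad(|I|\le2L).
\end{equation}
This follows first for dyadic $|I|$, and then for all $I$ by monotonicity. It yields the asserted lower bound on $\LL_I(0)$. Since $\langle\Phi_I\rangle_h$ is nonnegative, concave and even, it also shows that $\LL_I$ is $C|I|$-Lipschitz on $[-h_1,h_1]$.

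\emph{Step 1: equidistribution in rectangles.}
Let $m$ be any fixed positive integer power of $\ell$. Put $x_j=x'+j\ell\rho$ and $z_j=z'+j\ell\alpha$. We claim that, for large $\ell$, for $N\ge\ell^{C}$, and for all arcs $X,Z\subset\T$,
\begin{equation}\label{rect}
\Bigl|\sum_{j\le N}\mathbf1_X(x_j)\bigl(\mathbf1_Z(z_j)-\mes Z\bigr)\Bigr|\le CN/m.
\end{equation}
By the Erd\H os--Tur\'an inequality, it suffices to bound $S_k=\sum_{j\le N}\mathbf1_X(x_j)e^{2\pi ikz_j}$ by $CN/m^2$ for $1\le k\le m$.

We first find $1\le a\le\ell^C$ with
\begin{equation}\label{shift}
\|a\ell\rho\|_\T\le m^{-2},\qquad\cos(2\pi ak\ell\alpha)\le\tfrac12.
\end{equation}
Let $\mathcal K_D(t)=\sum_{|l|<D}(1-|l|/D)e^{2\pi ilt}$ be the Fej\'er kernel, so that $0\le\mathcal K_D(t)\le(4D\|t\|_\T^2)^{-1}$. Take $D=m^5$, and put $\omega_a=(1-|a|/M)\mathcal K_D(a\ell\rho)$ for $|a|<M$. Expanding $\mathcal K_D$ gives $\sum\omega_a\ge M$. If $M$ is a large power of $\ell$, the same expansion and \eqref{dc} give
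\[
\sum_a\omega_a\cos(2\pi ak\ell\alpha)\le\sum_{|l|<D}\mathcal K_M(\ell k\alpha+\ell l\rho)\le1.
\]
The $a$ with $\|a\ell\rho\|_\T>m^{-2}$ have total weight at most $M/m$. If no $a$ satisfied \eqref{shift}, the last sum would therefore be at least $M/4$, a contradiction. By symmetry we may take $a>0$.

Along each residue class modulo $a$, the points $x_j$ move in equal steps of size at most $m^{-2}$. Thus $\mathbf1_X(x_{j+a})\ne\mathbf1_X(x_j)$ for at most $C(a+N/m^2)$ indices $j\le N$. Shifting the index by $a$ gives
\[
|S_k|\le|1-e^{2\pi iak\ell\alpha}|\,|S_k|\le C(a+N/m^2),
\]
which proves \eqref{rect}.

\emph{Step 2: the upper bound.}
We claim that \eqref{upper} holds if $\ell$ is large, $L/\ell\ge\ell^{C_1'}$ for a suitable $C_1'$, and the blocks satisfy \eqref{Phi}. We need a lower bound on $\sum\Phi_K$, so we may replace $\Phi_K$ by $\min(\Phi_K,\ell^3)$. By \eqref{L2}, this changes each mean by at most $C/\ell$.

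If $v\not\equiv0$, write $v$ as a real trigonometric polynomial times an analytic function without real zeros. Approximating the second factor gives a trigonometric polynomial $\tilde v$ of degree $O(\ell^4)$ with $|v-\tilde v|\le e^{-\ell^4}|v|$. Approximate $w$ within $e^{-\ell^4}$ on $|\im z|\le h_1$ as well. Each matrix $A_n/D_n$ then changes by $O(e^{-\ell^4})$, and so $\min(\Phi_K,\ell^3)$ changes by $o(1)$.

Fix $\lambda,E,\rho,\alpha$ and $\im y$. As a function of the two phases $(x,z)$ at the left end of $K$, the quantity $\min(\Phi_K,\ell^3)$ is within $\frac15$ of $\frac1{10}\sum_{i\le10\ell^3}\mathbf1_{S_i}$. Here the sets $S_i\subset\T^2$ are semi-algebraic of degree $\ell^C$, as one sees by cutting the $x$-circle at the zeros of the functions $\tilde v(x+n\rho)$.

Enlarge the $z$-sections of each $S_i$, and of its complement, to unions of arcs as in Step~2 of Lemma~\ref{equi}, now with $\eps=\ell^{-4}$. The enlarged section is constant on each of at most $\ell^C$ arcs or points in $x$. By \eqref{rect} with $m$ a large power of $\ell$, each $S_i$ is therefore sampled with average error $O(\ell^{-4})$. The total error per block is at most $\frac25+C/\ell$, which proves the claim.

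\emph{Step 3: induction.}
Let $L\ge L_*$, with $L_*$ large and dyadic, and assume \eqref{ind} up to scale $L$. Let $\ell$ be the largest dyadic number with $\ell^{C_1'+1}\le L$. By \eqref{tele}, $G(0)\le C\ell^{-1}\log\ell$. Step~2 and Lemma~\ref{step} with $r=\ell^{-1/3}$ give \eqref{strong} at scale $L$.

By Lemma~\ref{junction}(a), outside a set of measure $3e^{-L^{c_2}}$ we have
\[
\delta(k,2L)\le\delta(k,L)+1\le L.
\]
By \eqref{Phi}, at some such point both halves of $(k,2L)$ have $\Phi\le CL$. Then \eqref{L2} gives $\|\delta(k,2L)\|_{L^2}\le CL$. The Cauchy--Schwarz inequality now yields
\[
\langle\delta(k,2L)\rangle_0\le\langle\delta(k,L)\rangle_0+1+CLe^{-L^{c_2}/2},
\]
which is \eqref{ind} at scale $2L$.

It remains to treat $L\le L_*$. By \eqref{loj} and Lemma~\ref{junction}(c), all defects inside $(k,L)$ are at most $1$ outside a set of measure $CL|E|^{-c}$. At some such point $\Phi_{(k-L,k+L]}\le CL$. As before, $\langle\delta(k,L)\rangle_0\le1+CL^{3/2}|E|^{-c/2}$. This is at most $2$ once $E_*$ is large in terms of $L_*$.
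\end{proof}

\section{Exponential decay of generalized eigenvectors}
In this section $\Sigma\subset\T\times\JJ$ is any closed set on which \eqref{pos} holds. A \emph{$\Sigma$-solution} at $(y,\alpha)$ is a nonzero polynomially bounded solution whose energy $E$ satisfies $(\alpha,E)\in\Sigma$.

\begin{theorem}[Exponential decay]\label{decay}
\leavevmode
\begin{enumerate}
\item Suppose that \eqref{weak} holds on $\Sigma$ for all dyadic $L\ge L_0$. Then, for typical $(y,\alpha)$, every $\Sigma$-solution decays with rate $\gamma(\alpha,E)$.
\item Suppose that \eqref{strong} holds on $\Sigma$ for all dyadic $L\ge L_0$. Then the same conclusion holds for every $y$ and almost every $\alpha$.
\end{enumerate}
\end{theorem}

\subsection{Preparations}
Let $R$ be a large dyadic number. Put $\Lambda=\log R$ and $\kappa=1/(10C_1+20)$. Choose dyadic numbers $L_1\asymp\Lambda^{1/2}$ and $L_2\asymp\Lambda^{3/c_2}$, and put
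\[
t=L_2^2,\qquad\FF_R=\{n\in\Z:R^{1-\kappa}\le|n|\le5R\}.
\]
Thus $\Lambda^5\le t\le\Lambda^C$. Our aim is the non-resonance condition
\begin{equation}\label{NR}
\delta(k,L)\le t\quad\text{for all boxes in $\FF_R$ with $L$ dyadic and }R^{5\kappa}\le L\le R^{1-4\kappa}.
\end{equation}

\begin{lemma}\label{NRdecay}
For almost every $\alpha$ and every $y$, the following holds. If \eqref{NR} holds for all large $R$ at the energy of a $\Sigma$-solution, then that solution decays with rate $\gamma=\gamma(\alpha,E)$.
\end{lemma}
\begin{proof}
Let $\ell$ and $m$ be the smallest and the largest values of $L$ in \eqref{NR}. Then $m/\ell\ge\ell^{C_1}$. There are $O(R^{4\kappa})$ intervals $I=(jm,(j+1)m]$ in $\FF_R$, so the union of the sets $\Omega(I,\ell)$ has measure $O(R^{-\kappa})$. Almost every $\alpha$ avoids these unions for all large $R$. By \eqref{tele}, \eqref{lln} and \eqref{NR},
\[
u_I\ge\sum_K\LL_K(0)-(1+t)m/\ell\ge(\gamma-o(1))m.
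\]
For $2R^{1-\kappa}\le|jm|\le4R$, Lemma~\ref{solutions}(a) now gives
\[
\|\Psi_{jm}\|\le e^{-(\gamma-o(1))m}\max_\pm\|\Psi_{(j\pm1)m}\|.
\]
Let $R\le|n|\le2R$. Passing from $n$ to the nearest multiple of $m$ costs a factor $e^{Cm}$. From there, the last inequality can be iterated $(1-o(1))|n|/m$ times. The polynomial bound on $\psi$ then gives $\|\Psi_n\|\le e^{-(\gamma-o(1))|n|}$.
\end{proof}

Choose real trigonometric polynomials $\tilde f$ and $\tilde w>0$, of degree $O(t)$, within $e^{-t}$ of $f$ and $w$ in $C^1(\T)$. A tilde marks the objects of this \emph{approximate model}. Let $\ell_R\asymp t^2$ be dyadic, and put $N_R=\ell_R^{C_1+1}\le\Lambda^C$.

A \emph{candidate} is one of the ordered eigenvalues $\mathcal E(y,\alpha)$ of $\tilde H_I$, for an interval $I\subset[-N_R,N_R]$ with $|I|\ge\Lambda$. There are at most $\Lambda^C$ candidates. Each is analytic on $\T^2$ and semi-algebraic of degree at most $\Lambda^C$. Let $\JJ'$ be the closed $1$-neighborhood of $\JJ$. For irrational $\alpha$ and large $R$, first-order perturbation theory and Lemma~\ref{weight} give
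\begin{equation}\label{dalpha}
|\partial_\alpha\mathcal E|\le C_\alpha N_R\qquad\text{wherever }\mathcal E\in\JJ'.
\end{equation}

\begin{lemma}[Candidate energies]\label{cand}
For almost every $\alpha$, every $y$, every $\Sigma$-solution, and all large $R$, some candidate satisfies
\begin{equation}\label{close}
|\mathcal E(y,\alpha)-E|\le e^{-t/2}.
\end{equation}
\end{lemma}
\begin{proof}
Normalize the solution by $\|\Psi_0\|=1$. By Borel--Cantelli over dyadic $\ell$, almost every $\alpha$ satisfies \eqref{lln} on $(0,\ell^{C_1+1}]$ and on $(-\ell^{C_1+1},0]$ for all large $\ell$. Take $\ell=\ell_R$. By \eqref{pos}, each of these two intervals contains a block with $u_K(y)\ge g\ell_R-1$.

By Lemma~\ref{solutions}(b) and the polynomial bound, there are $-N_R\le a\le0\le b\le N_R$ with $\|\Psi_a\|,\|\Psi_b\|\le e^{-t}$. Since $\|\Psi_n\|\ge e^{-C|n|}$, we have $|a|,b\ge\Lambda$. The restriction of $\psi$ to $I=(a,b]$ has norm at least $1$, and its image under $\tilde T_I(E)$ has norm at most $e^{-2t/3}$. Now apply \eqref{resolvent} to the approximate model.
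\end{proof}

\subsection{Decay for an arbitrary potential}
\begin{proof}[Proof of Theorem~\ref{decay}(a)]
Let $\nu$ be any probability measure on $\T$ such that $\nu(J)\le C|J|^s$ for all arcs $J$, for some $s>0$. We construct Borel sets $\mathcal B_R,\mathcal B_R'\subset\T^2$, independent of $\nu$, whose $\nu\times\mes$ measures are summable over dyadic $R$.

\emph{Step 1: flat candidates.}
For a fixed $\alpha$ and a candidate $\mathcal E$, let $Z$ be the set of $y\in[0,1]$ with the following three properties:
\begin{itemize}
\item $\mathcal E(y,\alpha)\in\JJ'$;
\item $|\partial_y\mathcal E(y,\alpha)|\le R^{-\kappa}$;
\item the box $(0,L_1)$ is not $\frac1{10}$-good for the approximate model at energy $\mathcal E(y,\alpha)$.
\end{itemize}
The set $Z$ has at most $\Lambda^C$ components. Let $\mathcal B_R$ consist of the $(y,\alpha)$ such that, for some candidate, $y\in Z$ and \eqref{close} holds for some $E$ with $(\alpha,E)\in\Sigma$.

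On the component of $Z$ containing such a point $y$, we have $|\mathcal E-E|\le2R^{-\kappa}$. By stability, the box $(0,L_1)$ of the original model, at the fixed energy $E$, is not $\frac1{100}$-good anywhere on this component. By \eqref{weak}, the component has length at most $e^{-c_2(\log L_1)^2}$. Hence
\[
(\nu\times\mes)(\mathcal B_R)\le\Lambda^Ce^{-cs(\log\Lambda)^2},
\]
which is summable over dyadic $R$.

\emph{Step 2: transversal crossings.}
Let $\mathcal E$ be a candidate, let $I\subset\FF_R$ be an interval, and let $n\in I$. Let $\mu(y,\alpha)$ be one of the ordered eigenvalues of the matrix $\tilde T_I(\mathcal E(y,\alpha))$. Put $\mathcal D_n=\partial_y-n^{-1}\partial_\alpha$. Let $\mathcal B_R'$ be the union, over these at most $R^C$ choices, of the sets
\[
\{(y,\alpha):|\mu|\le e^{-\Lambda^2},\ |\mathcal D_n\mu|\ge1/R\}.
\]
On a segment $\{(y,a-y/n):0\le y<1\}$, the function $\mu$ is semi-algebraic of degree $R^C$ in the angle $y/n$, and its $y$-derivative is $\mathcal D_n\mu$. So the set meets this segment in at most $R^C$ intervals, each of $y$-length at most $2Re^{-\Lambda^2}$. The map $(y,a)\mapsto(y,a-y/n)$ preserves $\nu\times\mes$. Thus
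\[
(\nu\times\mes)(\mathcal B_R')\le R^Ce^{-s\Lambda^2},
\]
which is also summable.

\emph{Step 3: the exceptional phases.}
Let $\mathcal B=\limsup_R(\mathcal B_R\cup\mathcal B_R')$. Let $Y$ be the Borel set of those $y$ for which $\{\alpha:(y,\alpha)\in\mathcal B\}$ has positive measure. By Borel--Cantelli and Fubini, $\nu(Y)=0$ for every $\nu$ as above. By Frostman's lemma, $Y$ has Hausdorff dimension zero.

\emph{Step 4: non-resonance.}
Take $(y,\alpha)\notin\mathcal B$, with $\alpha$ irrational and as in Lemmas~\ref{NRdecay} and~\ref{cand}. Fix a $\Sigma$-solution, let $R$ be large, and choose $\mathcal E$ satisfying \eqref{close}. By Lemma~\ref{solutions}(a) and the polynomial bound, the box $(0,L_1)$ is not $\frac15$-good at $E$. By stability, it is not $\frac1{10}$-good for the approximate model at $\mathcal E$. Since $(y,\alpha)\notin\mathcal B_R$, we obtain $|\partial_y\mathcal E|>R^{-\kappa}$. By \eqref{dalpha},
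\[
|\mathcal D_n\mathcal E|\ge\tfrac12R^{-\kappa}\qquad(n\in\FF_R).
\]

Let $I\subset\FF_R$ satisfy $\Lambda\le|I|\le2R^{1-4\kappa}$, and let $n\in I$. Suppose that $\tilde T_I(\mathcal E)$ has an eigenvalue $\mu$ with $|\mu|\le e^{-\Lambda^2}$, and let $\phi$ be its unit eigenvector. Then
\[
\mathcal D_n\mu=-(\mathcal D_n\mathcal E)\sum_{k\in I}\tilde w_k\phi_k^2
+\sum_{k\in I}\Bigl(1-\frac kn\Bigr)(\tilde f'-\mathcal E\tilde w')(y+k\alpha)\,\phi_k^2.
\]
By Lemma~\ref{weight}, the first sum is at least $c_\alpha>0$. The second sum is $O(R^{-3\kappa})$. Hence $|\mathcal D_n\mu|\ge1/R$, which contradicts $(y,\alpha)\notin\mathcal B_R'$.

Together with \eqref{close}, this shows that $\|T_I(E)^{-1}\|\le2e^{\Lambda^2}$ for all such $I$. Lemma~\ref{solutions}(c) gives \eqref{NR}, and Lemma~\ref{NRdecay} completes the proof.
\end{proof}

\subsection{Decay at a prescribed phase}
\begin{proof}[Proof of Theorem~\ref{decay}(b)]
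Fix $y$, and regard the candidates as functions of $\alpha$.

\emph{Step 1: slowly varying candidates.}
Truncate a candidate $\mathcal E$ at the endpoints of $\JJ'$. The result has total variation at most $\Lambda^C$. Hence, for $\alpha$ outside a set $\mathcal N_{\mathcal E}$ of measure $\Lambda^CR^{-1/4}$, it oscillates by at most $R^{-1/4}$ on the $R^{-1/2}$-neighborhood of $\alpha$. Call $\alpha$ \emph{active} for $\mathcal E$ if $\alpha\notin\mathcal N_{\mathcal E}$ and \eqref{close} holds for some $E$ with $(\alpha,E)\in\Sigma$.

\emph{Step 2: two bounds on the sections.}
Fix $\mathcal E$ and $n\in\FF_R$. Give the site $n+k$ the phase $z+k\alpha$. Let $S$ be the set of $(\alpha,z)\in\T^2$ for which the box $(n,L_2)$ is then not $\frac1{10}$-good for the approximate model at energy $\mathcal E(y,\alpha)$. The values of $V$ enter only as coefficients, so $S$ has degree at most $\Lambda^C$, uniformly in $n$. Let $\alpha_1$ be active, with energy $E$. The sections of $S$ satisfy two bounds.
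\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item $\mes S_{\alpha_1}<\eta:=e^{-\Lambda^2}$.
\item All sections $S_\alpha$ with $|\alpha-\alpha_1|\le R^{-1/2}$ lie in a single set of measure at most $\eta':=2L_2e^{-L_1^{c_2}}$.
\end{enumerate}
Bound (i) follows from stability and \eqref{strong} at scale $L_2$. For (ii), apply \eqref{strong} at scale $L_1$ and at $(\alpha_1,E)$. For $z$ outside a set of measure $\eta'$, all boxes $(k,L_1)$ with $|k-n|<L_2$ are $\frac1{100}$-good. Passing to the approximate model at $(\alpha,\mathcal E(y,\alpha))$, with the same $z$, changes the relevant $q_k$ by $O(R^{-1/4})$. So these boxes remain $\frac1{50}$-good, and Lemma~\ref{junction}(b) gives $z\notin S_\alpha$.

\emph{Step 3: exclusion of frequencies.}
We claim that
\begin{equation}\label{oneposition}
\mes\{\alpha\text{ active}:(\alpha,y+n\alpha)\in S\}\le\Lambda^C\bigl(\eta+\eta'/|n|\bigr).
\end{equation}
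Discard the $\alpha$ whose section contains an arc of length $\eta$. This is a semi-algebraic condition, and by (i) it removes no active $\alpha$. Take a cylindrical decomposition of the rest of $S$. Apart from finitely many sections, this set lies within vertical distance $\eta$ of at most $\Lambda^C$ graphs of $C^1$ semi-algebraic functions $\zeta:J\to[0,1]$. After a subdivision into $\Lambda^C$ pieces, we may assume that each interval $J$ is of one of two types.

\emph{Case $1$: $|\zeta'|\le|n|/2$ on $J$.} The function $y+n\alpha-\zeta(\alpha)$ is monotone, with derivative comparable to $n$. So it lies within $\eta$ of $\Z$ on a set of measure at most $C\eta$.

\emph{Case $2$: $|\zeta'|>|n|/2$ on $J$.} Then $|J|\le2/|n|\le R^{-1/2}$. If $J$ contains an active point, (ii) shows that $J$ contributes at most $3\eta'/|n|$.

This proves \eqref{oneposition}. Sum over the candidates and over $n\in\FF_R$, and add the sets $\mathcal N_{\mathcal E}$. The excluded frequencies have total measure at most
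\[
\Lambda^C\bigl(R^{-1/4}+R\eta+\eta'\bigr),
\]
which is summable over dyadic $R$.

\emph{Step 4: non-resonance.}
Almost every $\alpha$ is excluded for only finitely many $R$ and satisfies Lemmas~\ref{NRdecay} and~\ref{cand}. Fix such an $\alpha$ and a $\Sigma$-solution. For large $R$, the frequency $\alpha$ is active for the candidate in \eqref{close}. By stability, every box $(n,L_2)$ with $n\in\FF_R$ is then $\frac15$-good at $E$. Lemma~\ref{junction}(b) gives \eqref{NR}, and Lemma~\ref{NRdecay} applies.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{crit}]
Condition \eqref{dom} is open in $E$. Hence the pairs $(\alpha,E)$ with $E$ dominated and $\gamma(\alpha,E)>0$ form a countable union of sets $\Sigma$ as in Proposition~\ref{ldt}. Inside each $\Sigma$, the points where \eqref{weak} holds for all dyadic $L\ge L_0$ form a closed set. By Proposition~\ref{ldt}, these closed sets exhaust $\Sigma$ as $L_0\to\infty$, apart from a null set of $\alpha$. In the quasi-periodic case the same is true with \eqref{strong}.

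Apply Theorem~\ref{decay} to each of these countably many closed sets. A countable union of sets of Hausdorff dimension zero has dimension zero, and we add the finitely many zeros of $w$ to this union. The discussion after Lemma~\ref{weight} then gives localization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Every $E\ne0$ is dominated, because $|w(s+ih)|\to\infty$ uniformly in $s$ as $h\to\infty$. For positivity we use Herman's argument \cite{Her83}. The determinant $P_I$ is a trigonometric polynomial in $y$ of degree $d|I|$, and its leading coefficient has modulus $|E\widehat w(d)|^{|I|}$. By Jensen's formula,
\[
\LL_I(0)\ge\int_\T\log|P_I|\,dy\ge|I|\log|E\widehat w(d)|.
\]
Now apply Theorem~\ref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainan}]
(a) Following \cite{SS91,DK14}, choose $h_0\in[h_1/4,h_1/2]$ such that $w$ has no zero on $\im z=h_0$. If $|E|>C_w(1+\|V\|_\infty)$ with $C_w$ large, then $E$ is dominated. With constants depending only on $w$, Lemma~\ref{junction}(c) and the trivial upper bound give
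\[
\LL_I(h_0)\ge|I|(\log|E|-C),\qquad\LL_I(h_1)\le|I|(\log|E|+C).
\]
By convexity, $\LL_I(0)\ge|I|(\log|E|-3C)$. Enlarge $C_w$ and apply Theorem~\ref{crit}.

(b) Let $\JJ\subset\{|E|\ge E_*\}$ be a compact interval, and let $\Sigma$ be the product of the closed set defined by \eqref{dc} with $\JJ$. Proposition~\ref{ldtdc} verifies the hypotheses of Theorem~\ref{decay}(b). Countably many such intervals cover $\{|E|\ge E_*\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{unw}]
Apply Theorem~\ref{crit} with $w=1$. For trigonometric polynomials, argue as in the proof of Theorem~\ref{main}. In general, $E/\lambda$ lies in a fixed compact interval when $E$ is in the spectrum. By compactness, there is $c(f)>0$ such that each function $f-E/\lambda$ has modulus at least $c(f)$ on some line of height $h_0\in[h_1/4,h_1/2]$. The proof of Theorem~\ref{mainan}(a) then applies with $|\lambda|$ in place of $|E|$.
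\end{proof}

\begin{remark}[Optimality]\label{sharp}
Let $w(y)=\sin^2(2\pi y)$ and $V\equiv2+a$, where $0<a<4$. Let $\alpha$ be irrational, and assume that all $w_n>0$. The eigenvalue equation is
\[
-\psi_{n+1}-\psi_{n-1}+\tfrac E2\cos\bigl(4\pi(y+n\alpha)\bigr)\psi_n=\bigl(\tfrac E2-2-a\bigr)\psi_n.
\]
For $|E|<4$ this is a subcritical almost Mathieu equation, which has no nonzero $\ell^2$ solution \cite{Del87}. By \eqref{local}, it has none in $\ell^2_w$ either. So $H$ has no eigenvalue in $(-4,4)$.

On the other hand, $H\ge a$, and $\inf\Spec H\to a$ as $\alpha\to0$. To see the latter, use slowly varying trial vectors supported on long stretches where $w_n$ is close to $1$. Hence $H$ has continuous spectrum in $[a,4)$ for all small irrational $\alpha$. Since $a<4$ is arbitrary, the threshold $4$ in Theorem~\ref{main} is optimal for this weight.
\end{remark}

\section{Application to a Frenkel--Kontorova chain}
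Consider a Frenkel--Kontorova chain with substrate strength $K$ and masses $w_n=w(y+n\alpha)$:
\[
w_n\ddot X_n=X_{n+1}+X_{n-1}-2X_n+\frac K{2\pi}\sin(2\pi X_n).
\]
As explained in \cite[Section~5]{DLYY26}, the linear modes of frequency $\Omega$ around an equilibrium $(\bar X_n)$ solve $H\psi=\Omega^2\psi$, where $V_n=2-K\cos(2\pi\bar X_n)$. That paper treats equilibria with an analytic hull function and a Diophantine mean spacing. The sequence $V$ is bounded by $2+|K|$ for every equilibrium, so Theorems~\ref{main} and~\ref{mainan}(a) apply without these assumptions.

\begin{corollary}[Phonons around an arbitrary equilibrium]
Let $w$ be nonconstant. Fix any $K\in\R$ and any equilibrium. For typical $(y,\alpha)$, the phonon operator is localized on $\Omega^2>C_w(3+|K|)$. If $w$ is a trigonometric polynomial of degree $d$, it is localized on $\Omega^2>1/|\widehat w(d)|$. If the equilibrium has an analytic hull function, these statements hold for every admissible $y$ and almost every $\alpha$.
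\end{corollary}

This includes pinned ground states beyond the Aubry transition, commensurate states, and configurations with defects. For the masses $\sin^2(2\pi(y+n\alpha))$, the spectrum above frequency $\Omega=2$ is localized for typical $(y,\alpha)$, whatever the substrate strength and the equilibrium.

\end{document}
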